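\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb S}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Snp}{\mathbb S^{n+1}_+}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quermassintegral preserving flows of convex hypersurfaces]{Quermassintegral preserving flows by powers of curvature for strictly convex hypersurfaces in the sphere}
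\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow with normal speed $\mu(t)\cos r-F^\alpha$ in a hemisphere, where $r$ is the distance to a fixed origin and $\mu$ keeps one quermassintegral constant. Albert-Nicl\`os, Cabezas-Rivas and Pan proved convergence for strictly horo-convex initial hypersurfaces, $\alpha=1$, and $F$ concave and inverse concave. We show that every strictly convex initial hypersurface gives a global solution converging to a geodesic sphere centered at the origin.

If $F$ is inverse concave and its dual vanishes on the boundary of the positive cone, we allow every power $\alpha>0$ and need no concavity. For surfaces and $\alpha=1$, neither concavity nor inverse concavity is needed. We also determine the optimal exponential rate of convergence and the leading term of the asymptotics.
\end{abstract}

\maketitle

\section{Introduction and main results}

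A curvature flow with a global forcing term can make a hypersurface round while keeping a measure of its size constant. The first theorem of this kind for hypersurfaces is due to Huisken \cite{Hui}, who treated the volume preserving mean curvature flow of convex hypersurfaces in Euclidean space. McCoy \cite{McC1,McC2} extended it to other quermassintegrals and to nonlinear speeds of degree one. In hyperbolic space, Andrews and Wei \cite{AW} handled all positive powers of a large class of curvature functions, for horospherically convex initial data.

In the sphere a spatially constant forcing term can destroy convexity \cite{Hui}. Cabezas-Rivas and Scheuer \cite{CRS} repaired this by multiplying the forcing term by the cosine of the distance to an origin. For the mean curvature they obtained convergence from any strictly convex hypersurface, but their construction restarts the flow with a new origin finitely many times. Albert-Nicl\`os, Cabezas-Rivas and Pan \cite{ACP} kept the origin fixed and allowed concave, inverse concave speeds of degree one. In exchange, they required the initial hypersurface to be strictly horo-convex in the sense of Pan and Scheuer \cite{PS}. More recently, Luo, Wei and Zhou \cite{LWZ} proved the spherical Alexandrov--Fenchel inequalities for convex domains using a different equation. Its speed is $\mu(t)/F-F$, where $F$ is a quotient of consecutive elementary symmetric polynomials, and it converges for all strictly convex data. The proofs in \cite{CRS,ACP,LWZ} all rest on a preserved bound for the ratio of the principal curvatures.

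Here we prove that the fixed-origin flow converges without horo-convexity. Our method does not depend on a bound for the curvature ratio, and so it also applies to speeds of any positive degree.

Let $n\ge2$, let $\Snp$ be the open hemisphere of the unit sphere centered at a point $\cO$, and let $r$ be the distance to $\cO$. As in \cite{ACP}, we write $\phi=\sin r$ and $\phi'=\cos r$. Given an embedding $x_0:\bbS^n\to\Snp$ and $\ell\in\{0,\dots,n\}$, we consider
\begin{equation}\label{flow}
\pt x=\bigl(\mu(t)\phi'-F^\alpha\bigr)\nu,\qquad x(\cdot,0)=x_0,
\end{equation}
with the global term
\begin{equation}\label{mu}
\mu(t)=\frac{\int_{M_t}F^\alpha\sigma_\ell\,dV_t}{\int_{M_t}\phi'\sigma_\ell\,dV_t}.
\end{equation}
Here $\nu$ is the outer unit normal of $M_t=x(\bbS^n,t)$, $F$ is a function of the principal curvatures $\ka_1\le\dots\le\ka_n$, and $\sigma_\ell$ is their $\ell$-th elementary symmetric polynomial. The choice \eqref{mu} keeps the quermassintegral $W_\ell$ of the enclosed region $\Omega_t$ constant.

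We call a hypersurface \emph{strictly convex} if $\ka_1>0$. It is \emph{horo-convex} if $\phi'\ka_1\ge1-u$, where $u=\ip{\phi\,\partial_r}{\nu}$ is the support function. The latter condition forces $\ka_1\ge(1-\sin r)/\cos r$, so it excludes nearly flat points away from the equator.

\begin{assum}\label{ass}
The function $F$ is smooth and symmetric on the cone $\Gamma_+=\{\ka\in\bbR^n:\ka_i>0\text{ for all }i\}$, is homogeneous of degree one, and satisfies $\partial F/\partial\ka_i>0$ and $F(1,\dots,1)=n$. Its dual is $F_*(\ka)=F(\ka_1^{-1},\dots,\ka_n^{-1})^{-1}$, and $F$ is called inverse concave if $F_*$ is concave. We require one of the following:
\begin{enumerate}
\item[(I)] $\alpha>0$, $F$ is inverse concave, and $F_*$ tends to zero on $\partial\Gamma_+$;
\item[(II)] $\alpha=1$, and $F$ is concave and inverse concave;
\item[(III)] $\alpha=1$, and $F$ is concave and tends to zero on $\partial\Gamma_+$;
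\item[(IV)] $\alpha=1$ and $n=2$.
\end{enumerate}
\end{assum}

Class (II) is the class of \cite{ACP}. Class (I) is the one used in hyperbolic space in \cite{AW}. Up to constant factors, it contains the speeds $\sigma_k^\beta$ for all $1\le k\le n$ and $\beta>0$, as well as all positive powers of convex functions such as $|A|$; see \cite[Section 2]{AW}.

\begin{thm}\label{main}
Let $n\ge2$ and $\ell\in\{0,\dots,n\}$, and let $F$ and $\alpha$ satisfy Assumption~\ref{ass}. Let $x_0:\bbS^n\to\Snp$ be a smooth embedding with strictly convex image. Define $r_\infty\in(0,\pi/2)$ and $\lambda>0$ by
\[
W_\ell(B_{r_\infty}(\cO))=W_\ell(\Omega_0),\qquad
\lambda=(n\cot r_\infty)^\alpha\tan r_\infty .
\]
Then the following statements hold.
\begin{enumerate}
\item[(a)] The problem \eqref{flow}--\eqref{mu} has a unique smooth solution $x:\bbS^n\times[0,\infty)\to\Snp$.
\item[(b)] The principal curvatures, $\phi'$ and $\mu$ are bounded above and below by positive constants independent of time.
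\item[(c)] For large $t$, $M_t$ is a radial graph $r=r_\infty+f(\theta,t)$ over $\theta\in\bbS^n$. There are $b\in\bbR^{n+1}$ and $\lambda'>\lambda$ such that
\[
\bigl\|f(\cdot,t)-e^{-\lambda t}\ip{b}{\cdot}\bigr\|_{C^m(\bbS^n)}\le C_me^{-\lambda't}\qquad\text{for every }m\ge0.
\]
In particular, $M_t$ converges smoothly to $S_{r_\infty}(\cO)$ at the rate $e^{-\lambda t}$.
\item[(d)] This rate is optimal: for all $F$, $\alpha$, $\ell$ and $r_\infty$ there are solutions with $b\ne0$.
\end{enumerate}
\end{thm}

Theorem~\ref{main} improves \cite[Theorem 1.1]{ACP} in three ways. First, the initial hypersurface need only be strictly convex, which is the condition for $F$ to be defined on it. Second, classes (I), (III) and (IV) are added. Third, the unspecified exponential rate is replaced by the optimal one; for $\alpha=1$ it is $e^{-nt}$, whatever $F$, $\ell$ and $r_\infty$ are.

Centered spheres are strictly horo-convex, so by (c) every solution becomes strictly horo-convex in finite time. Moreover, every closed strictly convex hypersurface of $\bbS^{n+1}$ lies in an open hemisphere \cite{dCW}. Hence the changes of origin in \cite{CRS} can always be avoided. As for the boundary condition in (I), Andrews, McCoy and Zheng \cite{AMZ} showed that it is essentially necessary for contracting flows in Euclidean space to remain smooth when $\alpha\neq1$. We do not prove the corresponding statement for \eqref{flow}.

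Let us outline the proof. We replace horo-convexity by the inequality
\begin{equation}\label{key}
\ka_1\ge\ep(1-u).
\end{equation}
Every strictly convex hypersurface in $\Snp$ satisfies it for small $\ep>0$. We show that it persists, using nothing about $\mu$ except its sign. The argument is modeled on the preservation of horo-convexity in \cite{ACP}. Our gradient terms have no sign, but they are absorbed by a term coming from the ambient curvature. Although \eqref{key} degenerates at the equator, it leads to radius bounds and to the estimate $\mu\le C\max F^\alpha$, which was obtained in \cite{ACP} from horo-convexity and pinching. A variant of Tso's argument \cite{Tso} then bounds the speed.

To keep the solution away from the equator and to identify its limit, we use Alexandrov reflection. This method was developed for curvature flows by Chow and Gulliver \cite{CG}. It was applied in the sphere in \cite{BIS}, and it replaces pinching in \cite{AW}. The additional observation here is that the weight $\phi'$ allows the mirrors to \emph{move} towards $\cO$ at a definite speed. That speed depends only on the curvature in a region where \eqref{key} does not degenerate. We therefore obtain Hausdorff convergence before the equation is known to be uniformly parabolic for all time. The optimal rate then follows by linearization.

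Sections~\ref{s:prelim} and~\ref{s:evol} fix the notation and list the evolution equations. Section~\ref{s:convex} proves \eqref{key}. Section~\ref{s:geom} contains the reflection principle and the estimates for the radii and for $\mu$. Section~\ref{s:upper} gives upper curvature bounds, and Section~\ref{s:conv} finishes the proof of Theorem~\ref{main}.

\section{Notation, conventions and preliminary results}\label{s:prelim}

\subsection{Geometric conventions}
We regard $\bbS^{n+1}$ as the unit sphere of $\bbR^{n+2}$, with Euclidean product $\ip{\cdot}{\cdot}$ and norm $|\cdot|$. The metric, connection, second fundamental form and Weingarten operator of a hypersurface $M$ are denoted by $g$, $\nabla$, $h$ and $A$. Our signs are fixed by
\begin{equation}\label{GW}
\nabla_i\nabla_jx=-h_{ij}\nu-g_{ij}x,\qquad\nabla_i\nu=h_i^k\nabla_kx.
\end{equation}
For $p\in\bbS^{n+1}$ we set
\[
\chi_p=\ip xp,\qquad u_p=-\ip\nu p.
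\]
Then $\chi_\cO=\phi'$ and $u_\cO=u$. On $M\subset\Snp$ we have $u\le\sin r$, and so
\begin{equation}\label{1-u}
\tfrac12|\nu+\cO|^2=1-u\ge\tfrac12(\phi')^2>0.
\end{equation}

The gnomonic projection $x\mapsto X=x/\ip x\cO-\cO$ maps $\Snp$ onto $\cO^\perp=\bbR^{n+1}$ and geodesics to lines. Let $\hat\nu$ and $\hat h$ be the Euclidean normal and second fundamental form of the image of $M$. Then $\nu$ is a positive multiple of $\hat\nu-\ip X{\hat\nu}\cO$, and
\begin{equation}\label{gnom}
h_{ij}=\frac{\hat h_{ij}}{\sqrt{(1+|X|^2)(1+\ip X{\hat\nu}^2)}}.
\end{equation}
Positive spherical and Euclidean principal curvatures are thus comparable wherever $\phi'$ is bounded away from zero.

By Hadamard's theorem, a closed strictly convex $M\subset\Snp$ is embedded and bounds the compact convex body
\[
\Omega=\{y\in\bbS^{n+1}:\ip y{\nu(x)}\le0\text{ for all }x\in M\}\subset\Snp .
\]
In particular, for $0<\rho<\pi/2$,
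\begin{equation}\label{ball}
B_\rho(p)\subset\Omega\quad\Longleftrightarrow\quad u_p\ge\sin\rho\ \text{ on }M.
\end{equation}

\subsection{Curvature functions}
We write $\Psi=F^\alpha$ and view $\Psi$ also as a function of positive definite symmetric matrices. Its derivatives are denoted by $\dot\Psi^{ij}$ and $\ddot\Psi$, and $\dot\Psi^i=\partial\Psi/\partial\ka_i$. Put
\[
\cL=\dot\Psi^{ij}\nabla_i\nabla_j,\qquad
\cT=\sum_i\dot\Psi^i,\qquad
\cQ=\sum_i\dot\Psi^i\ka_i^2 .
\]
Monotonicity and Euler's identity $\sum_i\dot\Psi^i\ka_i=\alpha\Psi$ give
\begin{equation}\label{elem}
n\ka_1\le F\le n\ka_n,\quad
\ka_1\cT\le\alpha\Psi\le\ka_n\cT,\quad
\alpha\ka_1\Psi\le\cQ\le\alpha\ka_n\Psi.
\end{equation}
We use two standard facts; see \cite{A07} and \cite[Section 2]{AMZ}. First, a symmetric function is concave on $\Gamma_+$ if and only if it is concave as a function of positive definite matrices. Second, at a diagonal matrix and for symmetric $B$,
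\begin{equation}\label{spec}
\ddot\Psi(B,B)=\sum_{i,j}\frac{\partial^2\Psi}{\partial\ka_i\partial\ka_j}B_{ii}B_{jj}
+2\sum_{i<j}\frac{\dot\Psi^j-\dot\Psi^i}{\ka_j-\ka_i}B_{ij}^2,
\end{equation}
where a quotient with $\ka_i=\ka_j$ is understood as a limit. The next lemma is also well known \cite{A07,AMZ}.

\begin{lemma}\label{l:ic}
Let $F$ be inverse concave and $\alpha>0$. At a positive diagonal matrix $A$, and for all symmetric $B$,
\begin{equation}\label{ic}
\ddot\Psi(B,B)+2\sum_{k,j}\frac{\dot\Psi^k}{\ka_j}B_{kj}^2\ge0,
\qquad\cQ\ge\frac\alpha n\Psi F.
\end{equation}
\end{lemma}

\begin{proof}
The function $Y\mapsto\Psi(Y^{-1})=F_*(Y)^{-\alpha}$ is convex. Differentiating it twice along $Y=A^{-1}-sA^{-1}BA^{-1}$ gives the first inequality. Since $F_*$ is concave and homogeneous of degree one,
\[
\tfrac1n=F_*(1,\dots,1)\le\sum_i\dot F_*^i(\ka_1^{-1},\dots,\ka_n^{-1})=F^{-2}\sum_i\dot F^i\ka_i^2,
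\]
which is the second.
\end{proof}

\subsection{Quermassintegrals and radii}
We need two properties of $W_\ell$, both recorded in \cite[Section 2]{CRS}. It is monotone under inclusion of convex bodies, and a normal variation with speed $V$ gives
\begin{equation}\label{var}
\frac d{dt}W_\ell(\Omega_t)=c_{n,\ell}\int_{M_t}V\sigma_\ell\,dV_t,\qquad c_{n,\ell}>0.
\end{equation}
It follows that $W_\ell(B_\rho)$ is continuous and strictly increasing for $\rho\in(0,\pi/2)$, so $r_\infty$ is well defined. It also follows that \eqref{flow} preserves $W_\ell$. Consequently, the inner radius $\rho_-$ and the outer radius $\rho_+$ satisfy
\begin{equation}\label{radii}
\rho_-(\Omega_t)\le r_\infty\le\rho_+(\Omega_t).
\end{equation}

\subsection{Short-time existence and constants}
On strictly convex hypersurfaces in $\Snp$, equation \eqref{flow} is strictly parabolic and both integrals in \eqref{mu} are positive. The usual local theory applies, as in \cite[Section 2]{ACP} and \cite{McC1}. It gives a unique smooth solution on a maximal interval $[0,T)$ on which $M_t$ is strictly convex and contained in $\Snp$. On this interval $\mu>0$.

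Assumption~\ref{ass} is in force from now on. Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on $n$, $\ell$, $F$, $\alpha$ and $M_0$.

\section{Identities and evolution equations}\label{s:evol}

Taking products of \eqref{GW} with a fixed vector and using the Codazzi equation, we get the following formulas.

\begin{lemma}\label{l:id}
For $p,q\in\bbS^{n+1}$,
\begin{enumerate}
\item[(a)] $\nabla_iu_p=-h_i^k\nabla_k\chi_p$ and $\ip{\nabla\chi_p}{\nabla\chi_q}=\ip pq-\chi_p\chi_q-u_pu_q$;
\item[(b)] $\nabla_i\nabla_j\chi_p=u_ph_{ij}-\chi_pg_{ij}$;
\item[(c)] $\nabla_i\nabla_ju_p=-\nabla^k\chi_p\nabla_kh_{ij}+\chi_ph_{ij}-u_ph^2_{ij}$.
\end{enumerate}
\end{lemma}

Hereafter $V=\mu\phi'-\Psi$ is the normal speed of \eqref{flow}.

\begin{lemma}\label{l:evol}
Along \eqref{flow},
\begin{align}
\pt\chi_p&=-Vu_p,\qquad\pt u_p=V\chi_p+\ip{\nabla V}{\nabla\chi_p},\label{e0}\\
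(\pt-\cL)\chi_p&=\cT\chi_p+\bigl((1-\alpha)\Psi-\mu\phi'\bigr)u_p,\label{echi}\\
(\pt-\cL)u_p&=\cQ u_p-(1+\alpha)\Psi\chi_p+\mu\bigl(\ip\cO p-uu_p\bigr),\label{eu}\\
(\pt-\cL)\Psi&=(\cQ+\cT)\Psi-\mu(\alpha u\Psi+\phi'\cQ),\label{ePsi}\\
(\pt-\cL)h_i^j&=\ddot\Psi(\nabla_ih,\nabla^jh)+(\cQ-\cT-\mu u)h_i^j\label{eh}\\
&\qquad+\bigl((1-\alpha)\Psi-\mu\phi'\bigr)(h^2)_i^j+(1+\alpha)\Psi\delta_i^j.\notag
\end{align}
\end{lemma}

\begin{proof}
Formulas \eqref{e0} follow from $\pt x=V\nu$ and $\pt\nu=-\nabla V-Vx$. Together with Lemma~\ref{l:id} they give \eqref{echi} and \eqref{eu}. By the general variation formula for the Weingarten operator and Lemma~\ref{l:id}(b),
\begin{align*}
\pt h_i^j&=-\nabla_i\nabla^jV-V\bigl((h^2)_i^j+\delta_i^j\bigr)\\
&=\nabla_i\nabla^j\Psi+\Psi\bigl((h^2)_i^j+\delta_i^j\bigr)-\mu\bigl(uh_i^j+\phi'(h^2)_i^j\bigr).
\end{align*}
Contracting with $\dot\Psi$ gives \eqref{ePsi}. For \eqref{eh}, insert Simons' identity in the unit sphere,
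\[
\nabla_i\nabla_j\Psi=\cL h_{ij}+\ddot\Psi(\nabla_ih,\nabla_jh)+(\cQ-\cT)h_{ij}+\alpha\Psi(g_{ij}-h^2_{ij}).\qedhere
\]
\end{proof}

At a minimum point of $\phi'$ we have $\nu=\partial_r$ and $0\le u\le1$. There \eqref{e0} gives $\pt\phi'\ge-\mu\phi'$, and therefore
\begin{equation}\label{hemi}
\min_{M_t}\phi'\ge\exp\Bigl(-\int_0^t\mu\Bigr)\min_{M_0}\phi'.
\end{equation}

\section{Preservation of convexity and curvature pinching}\label{s:convex}

\subsection{Inverse concave speeds}
We first establish \eqref{key} in cases (I) and (II). The second derivative test in the proof is the one behind \cite[Theorem 3.2]{A07} and \cite[Lemma 5]{BCD}.

\begin{thm}\label{t:key}
Let $F$ be inverse concave, $\alpha>0$ and $0<\ep\le\frac1{4(1+\alpha)}$. If $\ka_1>\ep(1-u)$ on $M_0$, then the same inequality holds on $M_t$ for all $t\in[0,T)$.
\end{thm}

\begin{proof}
Suppose that $P_i^j=h_i^j-\ep(1-u)\delta_i^j$ first acquires a null vector at some point and some positive time. Choose an orthonormal principal frame there, and let $D$ be the multiplicity of $\ka_1$. Then $\ka_1=\ep(1-u)\le2\ep$, $P_{jj}=\ka_j-\ka_1$ and $\pt P_1^1\le0$.

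Extend $e_1$ to a vector field $Y$ with arbitrarily prescribed derivatives $\nabla_kY=\sum_j\gamma_{kj}e_j$ at the point. Since $P(Y,Y)$ has a minimum there, for each $k$
\[
\nabla_k\nabla_kP_{11}+4\sum_j\gamma_{kj}\nabla_kP_{1j}+2\sum_j\gamma_{kj}^2(\ka_j-\ka_1)\ge0.
\]
Put $B=\nabla_1h$. By the Codazzi equation, $\nabla_kP_{1j}=B_{kj}+\ep\delta_{1j}\nabla_ku$. As $\gamma$ is arbitrary, $\nabla_kP_{1j}=0$ for $j\le D$. With Lemma~\ref{l:id}(a) this gives
\begin{equation}\label{B}
B_{11}=\ep\ka_1\nabla_1\phi',\qquad B_{kj}=0\quad\text{for all $k$ and }2\le j\le D.
\end{equation}
Minimizing over the remaining $\gamma_{kj}$ gives
\[
\cL P_1^1\ge2\sum_k\sum_{j>D}\frac{\dot\Psi^kB_{kj}^2}{\ka_j-\ka_1}.
\]
We insert \eqref{eu} and \eqref{eh} and use $\ka_1=\ep(1-u)$. The result is
\begin{equation}\label{master}
\begin{split}
0\ge{}&G+\ep\cQ+\mu\ka_1(1-\phi'\ka_1)\\
&+(1+\alpha)\Psi(1-\ep\phi')-\cT\ka_1+(1-\alpha)\Psi\ka_1^2,
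\end{split}
\end{equation}
where
\[
G=\ddot\Psi(B,B)+2\sum_k\sum_{j>D}\frac{\dot\Psi^kB_{kj}^2}{\ka_j-\ka_1}.
\]

Let $B'$ be obtained from $B$ by setting the entries $B_{1j}=B_{j1}$ with $j>D$ equal to zero. By \eqref{B}, the only entries of $B'$ that can be nonzero are $B_{11}$ and the $B_{kj}$ with $k,j>D$. Formula \eqref{spec} yields
\[
G=\ddot\Psi(B',B')+2\sum_{k,j>D}\frac{\dot\Psi^kB_{kj}^2}{\ka_j-\ka_1}
+2\sum_{j>D}\frac{\dot\Psi^jB_{1j}^2}{\ka_j-\ka_1}.
\]
We drop the last sum, use $\ka_j-\ka_1<\ka_j$, and apply \eqref{ic} to $B'$. Since $|\nabla\phi'|\le1$, we get
\[
G\ge-\frac{2\dot\Psi^1B_{11}^2}{\ka_1}\ge-2\ep^2\dot\Psi^1\ka_1\ge-2\alpha\ep^2\Psi.
\]
In \eqref{master} the terms containing $\cQ$ and $\mu$ are nonnegative, because $\ka_1\le2\ep<1$. Also $\cT\ka_1\le\alpha\Psi$ by \eqref{elem}. Hence
\[
0\ge\Psi\bigl(1-(1+\alpha)\ep-6\alpha\ep^2\bigr)>0,
\]
a contradiction.
\end{proof}

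\subsection{Speeds of degree one}
The following estimates adapt arguments of Andrews \cite{A94,A10} to \eqref{flow}. They are not used in case (I).

\begin{lemma}\label{l:pinch}
There is a constant $C_0$ such that $\ka_n\le C_0F$ in cases {\rm(II)--(IV)}, and $\ka_n\le C_0\ka_1$ in cases {\rm(III)} and {\rm(IV)}.
\end{lemma}

\begin{proof}
Let $F$ be concave, and choose $C$ with $\ka_n<CF$ on $M_0$. Then $C>1/n$. At a first null vector $e_n$ of $CF\delta_i^j-h_i^j$ we have $\ka_n=CF$, so the point is not umbilic. Equations \eqref{ePsi} and \eqref{eh} and concavity give
\[
0\ge(\pt-\cL)(CF-h_n^n)\ge2(\cT\ka_n-F)+\mu\phi'(\ka_n^2-C\cQ).
\]
The first bracket equals $\sum_i\dot F^i(\ka_n-\ka_i)>0$, and the second is nonnegative by \eqref{elem}. This contradiction proves $\ka_n<CF$. In case (III) it follows that $F(\ka_1/\ka_n,1,\dots,1)\ge1/C$, which bounds $\ka_1/\ka_n$ from below.

In case (IV), choose $C>1$ with $\ka_2<C\ka_1$ on $M_0$, and consider a first zero of $\ka_2-C\ka_1$. Near it both curvatures are smooth. In a principal frame at that point,
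\[
\nabla_k\nabla_k\ka_1=\nabla_k\nabla_kh_{11}-\frac{2(\nabla_kh_{12})^2}{\ka_2-\ka_1},\qquad
\nabla_k\nabla_k\ka_2=\nabla_k\nabla_kh_{22}+\frac{2(\nabla_kh_{12})^2}{\ka_2-\ka_1}.
\]
Since $\nabla\ka_2=C\nabla\ka_1$, the diagonal of $\nabla_ih$ is proportional to $(\ka_1,\ka_2)$. By homogeneity, the first sum in \eqref{spec} vanishes for $B=\nabla_ih$. Writing $S=2\sum_k(\nabla_kh_{12})^2/(\ka_2-\ka_1)$, we obtain from \eqref{eh}
\[
0\le(\pt-\cL)(\ka_2-C\ka_1)=-(\dot F^1+C\dot F^2)S-\mu\phi'\ka_2(\ka_2-\ka_1)-2(C-1)F<0.
\]
Thus $\ka_2<C\ka_1\le CF$ for all $t$.
\end{proof}

\begin{cor}\label{c:key}
In each of the cases {\rm(I)--(IV)} there are $\ep,c>0$ such that, on $[0,T)$,
\begin{equation}\label{lower}
\ka_1\ge\ep(1-u)\ge\tfrac\ep2(\phi')^2,\qquad\cQ\ge c\,\Psi^{1+1/\alpha}.
\end{equation}
\end{cor}

\begin{proof}
In cases (I) and (II), combine Theorem~\ref{t:key}, Lemma~\ref{l:ic} and \eqref{1-u}.

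In cases (III) and (IV), Lemma~\ref{l:pinch} gives $\ka_1\ge cF$, and so $\cQ\ge cF^2$. It remains to bound $F/(1-u)$ from below. Choose $0<\ep_1\le1/(2C_0)$ with $F>\ep_1(1-u)$ on $M_0$. At a first zero of $F-\ep_1(1-u)$, equations \eqref{eu} and \eqref{ePsi} give
\[
0\ge\ep_1\cQ+F(\cT-2\ep_1\phi')+\mu(F-\phi'\cQ).
\]
At that point $\cT\ge F/\ka_n\ge1/C_0$ and $\cQ\le C_0F^2\le2C_0\ep_1F\le F$. So the right-hand side is positive, which is impossible.
\end{proof}

\section{Geometric consequences of convexity and reflection}\label{s:geom}

\subsection{Reflection in moving mirrors}
For a unit vector $\theta\perp\cO$ and $s\in(0,\pi/2)$, set
\[
v=\cos s\,\theta-\sin s\,\cO,\qquad\cR y=y-2\ip yvv.
\]
The mirror $v^\perp$ lies at distance $s$ from $\cO$, and $v$ points away from $\cO$. We say that a convex body $\Omega\subset\Snp$ has the \emph{$s$-reflection property} if
\[
\cR\bigl(\Omega\cap\{\ip\cdot v\ge0\}\bigr)\subset\Omega\qquad\text{for every }\theta.
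\]
This is a spherical version of the $\rho$-reflection of Feldman and Kim \cite{FK}. It is enough to check the inclusion for points of $\partial\Omega$. Indeed, each point of the cap $\Omega\cap\{\ip\cdot v\ge0\}$ lies on a chord of $\Omega$ contained in the cap, as one sees in the gnomonic projection.

\begin{prop}\label{p:refl}
Let $[t_0,t_1]\subset[0,T)$ and let $s:[t_0,t_1]\to(0,\pi/2)$ be smooth. Assume that $s$ is constant, or that there is $\Lambda>0$ such that, for all $t\in[t_0,t_1]$,
\begin{enumerate}
\item[(i)] $|\nu(x)-\nu(y)|\le\Lambda|x-y|$ whenever $x,y\in M_t$ and $|\nu(y)+\cO|\ge\sin s(t)$;
\item[(ii)] $(1+\Lambda)|s'(t)|\le\mu(t)\sin s(t)$.
\end{enumerate}
If $\Omega_{t_0}$ has the $s(t_0)$-reflection property, then $\Omega_{t_1}$ has the $s(t_1)$-reflection property.
\end{prop}

\begin{proof}
Fix $\theta$, and let $v$ and $\cR$ depend on $t$ through $s(t)$. Then $|\dot v|=|s'|$. On the compact set of $(\xi,t)\in\bbS^n\times[t_0,t_1]$ with $\ip{x(\xi,t)}{v(t)}\ge0$, consider the continuous function
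\[
Z(\xi,t)=\operatorname{dist}\bigl(\cR x(\xi,t),\Omega_t\bigr).
\]
It vanishes when $t=t_0$ and when $\ip xv=0$. We must show that $Z\equiv0$, so suppose otherwise.

Let $L$ be large and then $\eta>0$ small. There is a first time $t>t_0$ at which $Z$ reaches the value $z=\eta e^{Lt}$, at some point $x\in M_t$. At this point $a:=\ip xv>0$, the function $Z$ is smooth and has a spatial maximum, and
\begin{equation}\label{Lz}
\pt Z\ge Lz.
\end{equation}
In the rest of the proof, $C'$ may depend on the solution on $[t_0,t_1]$, on $s$ and on $\Lambda$, but not on $L$ or $\eta$.

Let $y\in M_t$ be the point of $\Omega_t$ nearest to $\cR x$. Then
\[
\cR x=\cos z\,y+\sin z\,\nu(y).
\]
The parallel hypersurface of $M_t$ at distance $z$ passes through $\cR x$. There it has outer normal $N=-\sin z\,y+\cos z\,\nu(y)$ and principal curvatures
\[
\ka_i^z=\frac{\ka_i(y)\cos z-\sin z}{\cos z+\ka_i(y)\sin z}=\ka_i(y)+O(z).
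\]
These are positive for small $\eta$. Since $Z$ has a spatial maximum, $\cR M_t$ touches this parallel hypersurface from the inside. Both hypersurfaces are strictly convex, so $\cR\nu(x)=N$ and $\ka_i(x)\ge\ka_i^z$ for all $i$. Hence $\Psi(x)\ge\Psi(y)-C'z$. Moreover, $\phi'(x)-\phi'(\cR x)=2a\ip v\cO=-2a\sin s$. Therefore
\[
V(x)-V(y)\le-2a\mu\sin s+C'z.
\]
Differentiating $Z$ in time and using $\dot\cR x=-2\ip x{\dot v}v-2a\dot v$, we find
\begin{equation}\label{dZ}
\begin{split}
\pt Z&=V(x)-V(y)+\ip N{\dot\cR x}\\
&\le-2a\mu\sin s+2|s'|\bigl(a+|\ip{\nu(x)}v|\bigr)+C'z.
\end{split}
\end{equation}

If $s$ is constant, this gives $\pt Z\le C'z$. Otherwise we check that (i) applies at $y$. By convexity and $x=\cR x+2av$,
\[
0\ge\ip x{\nu(y)}=\sin z+2a\ip v{\nu(y)}.
\]
Thus $\ip v{\nu(y)}<0$. It follows that $\ip v{\nu(y)+\cO}<-\sin s$, and so $|\nu(y)+\cO|>\sin s$. Since $|N-\nu(y)|\le z$ and $|x-y|\le2a+z$, condition (i) gives
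\[
2|\ip{\nu(x)}v|=|\nu(x)-N|\le|\nu(x)-\nu(y)|+z\le2\Lambda a+(1+\Lambda)z.
\]
By (ii) and \eqref{dZ}, again $\pt Z\le C'z$. For $L>C'$ this contradicts \eqref{Lz}.
\end{proof}

Fix $R_0<\pi/2$ such that $\Omega_0$ lies in the open ball $B_{R_0}(\cO)$.

\begin{cor}\label{c:meet}
For all $t\in[0,T)$, the body $\Omega_t$ contains a point with $r\le R_0$.
\end{cor}

\begin{proof}
For $s=R_0$ all caps of $\Omega_0$ are empty. By Proposition~\ref{p:refl}, every $\Omega_t$ has the $R_0$-reflection property. Suppose that the point $\cos r\,\cO+\sin r\,\theta$ of $\Omega_t$ nearest to $\cO$ has $r>R_0$. Its mirror image for this $\theta$ is then a point of $\Omega_t$ at distance $|2R_0-r|<r$ from $\cO$, a contradiction.
\end{proof}

\subsection{Inner and outer radius estimates}
We will use the following standard property of convex bodies. If $\Omega_{t_j}\to K$ in the Hausdorff distance and $B_\rho(p)\subset K$, then for each $\rho'<\rho$ we have $B_{\rho'}(p)\subset\Omega_{t_j}$ when $j$ is large.

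\begin{lemma}\label{l:radii}
Let $K$ be the Hausdorff limit of a sequence $\Omega_{t_j}$ with $t_j\in[0,T)$. Then $K$ has interior points and lies in some open hemisphere.

Consequently, there is $d\in(0,1/3)$ with the following property: for every $t\in[0,T)$ there are $p,q\in\bbS^{n+1}$ such that
\begin{equation}\label{pq}
u_p\ge3d\quad\text{and}\quad\chi_q\ge3d\qquad\text{on }M_t.
\end{equation}
\end{lemma}

\begin{proof}
The set $K$ lies in the closure of $\Snp$, and the cone over $K$ is closed and convex. By \eqref{radii}, $K$ is neither a point nor the whole closed hemisphere.

\emph{Claim: if $m\in\Snp$ lies in the relative interior of a geodesic segment contained in $K$, then $m$ is an interior point of $K$.}

We work in the gnomonic projection, and write $\hat m$ and $\hat\Omega_j$ for the images of $m$ and $\Omega_{t_j}$. By \eqref{lower} and \eqref{gnom}, the Euclidean principal curvatures of $\partial\hat\Omega_j$ are at least $k$ in the ball of radius $2$ about $\hat m$, for some $k\in(0,1]$ independent of $j$. For large $j$, the interior of $\hat\Omega_j$ contains a segment $\{m_j+\varsigma\zeta_j:|\varsigma|\le\delta\}$. Here $m_j\to\hat m$, $|\zeta_j|=1$, and $\delta\in(0,\frac12]$ is fixed. For $\tau\in[0,1]$ consider the spindle
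\[
\Sigma_\tau=\bigl\{m_j+\varsigma\zeta_j+w:\ |\varsigma|\le\delta,\ w\perp\zeta_j,\ |w|\le\tau(\delta^2-\varsigma^2)\bigr\}.
\]
Suppose that $\tau$ is the first value for which $\Sigma_\tau$ meets $\partial\hat\Omega_j$. The contact point is not a tip of the spindle. It therefore lies in the relative interior of a parabolic arc that is contained in $\hat\Omega_j$ and has curvature at most $2\tau$. Comparing curvatures gives $k\le2\tau$. Hence $\Sigma_{k/2}\subset\hat\Omega_j$, so $\hat\Omega_j$ contains a ball about $m_j$ of radius independent of $j$. This proves the claim.

By Corollary~\ref{c:meet}, $K$ contains a point of $\Snp$. Joining it to another point of $K$ and applying the claim, we see that $K$ has interior points.

Suppose now that $K$ contains two antipodal points. Then every $m\in K\cap\Snp$ lies on a half great circle between them that is contained in $K$. By the claim, $K\cap\Snp$ is open. It is also nonempty and relatively closed in $\Snp$, so $K$ is the whole closed hemisphere, which we have excluded. Thus the cone over $K$ contains no line, and $K\subset\{\ip\cdot q>0\}$ for some $q$.

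If no $d$ as in \eqref{pq} existed, we could choose $t_j$ for which \eqref{pq} fails with $d=1/j$ for all $p$ and $q$. A subsequence of $\Omega_{t_j}$ converges in the Hausdorff distance. The first part of the lemma and \eqref{ball} then give a contradiction.
\end{proof}

\subsection{Bounds for the global term}

\begin{prop}\label{p:mu}
For all $t\in[0,T)$,
\[
c\le\int_{M_t}\phi'\sigma_\ell\,dV_t\le\int_{M_t}\sigma_\ell\,dV_t\le C,
\qquad c\le\mu(t)\le C_1\max_{M_t}\Psi.
\]
\end{prop}

\begin{proof}
For $x\in M_t$ and $0<z<\pi/2$, convexity shows that $x$ is the unique point of $\Omega_t$ nearest to $\cos z\,x+\sin z\,\nu$. The map $(x,z)\mapsto\cos z\,x+\sin z\,\nu$ is therefore injective. Its Jacobian is
\[
\prod_i(\cos z+\ka_i\sin z)\ge\sigma_\ell\cos^{n-\ell}z\,\sin^\ell z.
\]
Since $\bbS^{n+1}$ has finite volume, $\int_{M_t}\sigma_\ell\,dV_t\le C$.

Let $\sin\rho=3d$, and fix $R_1$ with $\max\{r_\infty,\frac\pi2-\frac\rho2\}<R_1<\frac\pi2$. Write $U=B_{R_1}(\cO)$. By \eqref{pq} and \eqref{ball} we have $B_\rho(p)\subset\Omega_t\subset\Snp$, so that $B_{\rho/2}(p)\subset U\cap\Omega_t$. On the other hand, \eqref{radii} and \eqref{ball} give a point of $M_t$ with $u\le\sin r_\infty$. Its supporting hypersphere separates $\Omega_t$ from a ball of radius $(R_1-r_\infty)/2$ contained in $U$.

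Thus both $U\cap\Omega_t$ and $U\setminus\Omega_t$ have volume at least $c$. The relative isoperimetric inequality in the fixed ball $U$ gives $|M_t\cap U|\ge c$. On $M_t\cap U$ we have $\phi'\ge\cos R_1$, and so $\ka_1\ge c$ by \eqref{lower}. Hence
\[
\int_{M_t}\phi'\sigma_\ell\,dV_t\ge c,\qquad\int_{M_t}\Psi\sigma_\ell\,dV_t\ge c.
\]
The bounds for $\mu$ now follow from \eqref{mu}.
\end{proof}

\section{Upper estimates for the curvature}\label{s:upper}

In case (I) we have no upper bound for $\cT$. We therefore divide Tso's function \cite{Tso} by $\chi_q$, which removes $\cT$ from its evolution. We also work on time intervals so short that \eqref{pq} persists without the help of barriers.

\begin{prop}\label{p:speed}
On $[0,T)$ we have $\Psi\le C$ and $\mu\le C$.
\end{prop}

\begin{proof}
Let $N$ be the maximum of $\Psi$ over a compact interval $[0,T']\subset[0,T)$, and suppose that it is attained at time $t_1$. By Proposition~\ref{p:mu}, on $[0,t_1]$ we have $\mu\le C_1N$ and $|V|\le(1+C_1)N$. Set
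\[
\tau=\frac d{(1+C_1)N},\qquad t_0=\max\{0,t_1-\tau\},
\]
and choose $p,q$ as in \eqref{pq} at time $t_1$. At a critical point of $u_p$ we have $\nabla\chi_p=0$, by Lemma~\ref{l:id}(a). So \eqref{e0} shows that $\min_{M_t}u_p$ and $\min_{M_t}\chi_q$ are Lipschitz functions of $t\in[0,t_1]$ with constant $(1+C_1)N$. Hence $u_p,\chi_q\ge2d$ on $[t_0,t_1]$. On this interval the function
\[
\Theta=\frac\Psi{\chi_q(u_p-d)}\qquad\text{satisfies}\qquad\Psi\le\Theta\le\frac\Psi{2d^2}.
\]

From \eqref{echi}--\eqref{ePsi} and $\mu\phi'\cQ\ge0$ we obtain
\begin{gather*}
\frac{(\pt-\cL)\Psi}\Psi\le\cQ+\cT+CN,\qquad
\frac{(\pt-\cL)\chi_q}{\chi_q}\ge\cT-CN,\\
\frac{(\pt-\cL)u_p}{u_p-d}\ge(1+d)\cQ-CN.
\end{gather*}
At a spatial maximum of $\Theta$ we have $\nabla\log\Psi=\nabla\log\chi_q+\nabla\log(u_p-d)$. The gradient terms in $(\pt-\cL)\log\Theta$ therefore add up to
\[
\frac{2\sum_i\dot\Psi^i\nabla_i\chi_q\nabla_iu_p}{\chi_q(u_p-d)}\le\frac1{d^2}\sum_i\dot\Psi^i\ka_i\le CN.
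\]
Using \eqref{lower}, we conclude that at such a point
\begin{equation}\label{tso}
\pt\log\Theta\le-d\cQ+CN\le-c\Psi^{1+1/\alpha}+CN.
\end{equation}

Let $\omega(t)=t-t_0$ if $t_1\ge\tau$, and $\omega\equiv1$ otherwise. Consider a point where $\omega\Theta$ attains its maximum over $\bbS^n\times[t_0,t_1]$. There $\omega\Theta\ge\omega(t_1)N$. Since $\omega\le\omega(t_1)$ and $\Theta\le N/(2d^2)$, at this point
\[
\Psi\ge2d^2N,\qquad\omega\ge2d^2\omega(t_1).
\]
If the point lies at time $t_0$, then $\omega\equiv1$ and $t_0=0$, so $N\le\max_{M_0}\Psi/(2d^2)$. Otherwise $\pt\log(\omega\Theta)\ge0$ there, and \eqref{tso} gives
\[
0\le\frac1{2d^2\tau}-cN^{1+1/\alpha}+CN\le-cN^{1+1/\alpha}+CN.
\]
In both cases $N\le C$. The bound for $\mu$ follows from Proposition~\ref{p:mu}.
\end{proof}

\begin{cor}\label{c:curv}
For each $\delta\in(0,1)$ there are constants $\Lambda_0(\delta)$ and $\Lambda(\delta)$ such that, for all $t\in[0,T)$ and all $y\in M_t$ with $|\nu(y)+\cO|\ge\delta$,
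\begin{enumerate}
\item[(a)] $\ep\delta^2/2\le\ka_i(y)\le\Lambda_0(\delta)$ for every $i$;
\item[(b)] $|\nu(x)-\nu(y)|\le\Lambda(\delta)|x-y|$ for every $x\in M_t$.
\end{enumerate}
\end{cor}

\begin{proof}
The lower bound in (a) follows from \eqref{lower} and \eqref{1-u}. In cases (II)--(IV) the upper bound follows from Lemma~\ref{l:pinch} and Proposition~\ref{p:speed}. In case (I), put $\varrho=2/(\ep\delta^2)$. Then
\[
c\le F^{-1}=F_*(\ka_1^{-1},\dots,\ka_n^{-1})\le F_*(\varrho,\dots,\varrho,\ka_n^{-1}).
\]
The right-hand side tends to zero as $\ka_n\to\infty$, so $\ka_n$ is bounded in terms of $\delta$.

For (b), take $p,q$ as in \eqref{pq}. The gnomonic projection centered at $q$ is uniformly bi-Lipschitz on $\{\ip\cdot q\ge3d\}$. It maps $\Omega_t$ to a Euclidean convex body with inner radius at least $c$ and diameter at most $C$. The boundary of such a body is a uniformly bi-Lipschitz image of a round sphere, by radial projection. Hence $y$ can be joined to $x$ by a curve in $M_t$ of length $l\le C|x-y|$.

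Write $\Lambda_0=\Lambda_0(\delta/2)$. If $l\le\delta/(2\Lambda_0)$, then by (a) and continuity $|\nu+\cO|\ge\delta/2$ along the curve, and $|\nu(x)-\nu(y)|\le\Lambda_0l$. If $l>\delta/(2\Lambda_0)$, then $|\nu(x)-\nu(y)|\le2\le4\Lambda_0l/\delta$.
\end{proof}

\section{Long-time existence and exponential convergence}\label{s:conv}

\subsection{Long-time existence}
At this stage $\mu$ is only known to be bounded. We obtain higher regularity by arguing separately in space and in time, as in \cite{CS}.

\begin{lemma}\label{l:reg}
Suppose that $\phi'\ge c_0>0$ on $M_t$ for all $t\in[0,T)$. Then the principal curvatures stay in a compact subset of $\Gamma_+$, and $\sup_{t<T}\max_{M_t}|\nabla^mA|<\infty$ for every $m$.
\end{lemma}

\begin{proof}
By \eqref{1-u} we have $|\nu+\cO|\ge c_0$, so the first assertion follows from Corollary~\ref{c:curv}(a). For the second, we may restrict to times bounded away from zero.

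By \eqref{gnom} and the speed bound, the gnomonic images of $M_t$ are locally graphs of convex functions $w(y,t)$ over backward parabolic cylinders of a fixed size. On these cylinders $Dw$, $D^2w$, $(D^2w)^{-1}$ and $\pt w$ are uniformly bounded. The spherical principal curvatures are the eigenvalues of $E\,D^2w\,E$, and
\begin{equation}\label{graph}
\pt w=J\bigl(\Psi(E\,D^2w\,E)-\mu(t)\phi'\bigr).
\end{equation}
Here the positive definite matrix $E$, the factor $J>0$ and $\phi'$ are smooth functions of $(y,w,Dw)$.

In these coordinates, \eqref{ePsi} is a uniformly parabolic linear equation for $\Psi$ with bounded coefficients and bounded right-hand side. The Krylov--Safonov estimate \cite[Chapter VII]{Lie} gives a uniform interior H\"older bound for $\Psi$.

Now fix $t$, and regard
\[
F(E\,D^2w\,E)=\Psi^{1/\alpha}
\]
as an elliptic equation for $w$, in which $E$ is a Lipschitz function of $y$ and the right-hand side is H\"older continuous. Only the values of $F$ on a compact convex set of positive definite matrices enter. We may thus replace $F$ by a uniformly elliptic operator defined on all symmetric matrices, which is concave if $F$ is.

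Caffarelli's theorem \cite[Theorem 8.1]{CC} gives an interior $C^{2,\beta}$ estimate for such an equation, for some $\beta>0$, provided that the equations with frozen coefficients and constant right-hand side have interior H\"older estimates for second derivatives. They do for concave operators, by the Evans--Krylov theorem \cite[Theorem 6.6]{CC}. They also do for all uniformly elliptic operators in two variables, by Nirenberg's theorem \cite{Nir}. This covers cases (II)--(IV). In case (I) we apply the same reasoning to the Legendre transform $w^*$ of $w(\cdot,t)$, which solves the concave equation
\[
F_*(E^{-1}D^2w^*E^{-1})=\Psi^{-1/\alpha}.
\]
Since $Dw$ is uniformly bi-Lipschitz, the estimate transfers back to $w$.

Thus $w(\cdot,t)$ is uniformly bounded in $C^{2,\beta}$. As $\pt w$ is bounded, interpolation shows that $D^2w$ is uniformly H\"older continuous in time as well. By Proposition~\ref{p:mu}, so is $\mu$. Differentiating \eqref{graph} repeatedly in $y$ and applying the interior Schauder estimates \cite[Chapter IV]{Lie} bounds all spatial derivatives of $w$.
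\end{proof}

\begin{prop}\label{p:lte}
The solution exists for all time.
\end{prop}

\begin{proof}
Suppose that $T<\infty$. By \eqref{hemi} and Proposition~\ref{p:speed}, $\phi'\ge ce^{-CT}$ on $[0,T)$. Lemma~\ref{l:reg} then shows that $x(\cdot,t)$ converges smoothly, as $t\to T$, to a strictly convex embedding in $\Snp$. Restarting the flow from this embedding contradicts the maximality of $T$.
\end{proof}

\subsection{Convergence to the centered sphere}

\begin{prop}\label{p:haus}
As $t\to\infty$, the bodies $\Omega_t$ converge to $\overline{B_{r_\infty}(\cO)}$ in the Hausdorff distance.
\end{prop}

\begin{proof}
Fix $s_*\in(0,R_0)$. Let $\Lambda=\Lambda(\sin s_*)$ be the constant of Corollary~\ref{c:curv}(b), and let $\mu_0>0$ be the lower bound for $\mu$ from Proposition~\ref{p:mu}. The function
\[
s(t)=R_0-\frac{\mu_0\sin s_*}{1+\Lambda}\,t
\]
satisfies (i) and (ii) of Proposition~\ref{p:refl} until the time $t_*$ at which it equals $s_*$. We apply that proposition on $[0,t_*]$, and afterwards with $s\equiv s_*$. This shows that $\Omega_t$ has the $s_*$-reflection property for all $t\ge t_*$.

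Let $K$ be the limit of a sequence $\Omega_{t_j}$ with $t_j\to\infty$. Take $y\in K$ and a unit vector $\theta\perp\cO$ with $\ip y\theta>0$. For small $s>0$ we have $\ip yv>0$, and hence $\cR y\in K$. Letting $s\to0$ gives $y-2\ip y\theta\theta\in K$. So $K$ is invariant under all reflections that fix $\cO$, and it contains the sphere $S_\rho(\cO)$ with $\rho=\max_Kr$.

By Lemma~\ref{l:radii}, $K$ contains no antipodal points, so $\rho<\pi/2$. Convexity gives $K=\overline{B_\rho(\cO)}$, and \eqref{radii} gives $\rho=r_\infty$. Since every subsequential limit is the same, the proposition follows.
\end{proof}

In particular, $\phi'$ has a positive lower bound on $[0,\infty)$, and Lemma~\ref{l:reg} applies with $T=\infty$. Together with Propositions~\ref{p:mu}, \ref{p:speed} and~\ref{p:lte}, this proves parts (a) and (b) of Theorem~\ref{main}.

For large $t$ we have $B_{r_\infty/2}(\cO)\subset\Omega_t$, so $u\ge\sin(r_\infty/2)$. Hence $M_t$ is a radial graph $r=r_\infty+f(\theta,t)$, and all spatial derivatives of $f$ are uniformly bounded. Since $f\to0$ uniformly, interpolation gives $f\to0$ in $C^\infty(\bbS^n)$.

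\subsection{The optimal rate}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Write $R=r_\infty$, $\Psi_\infty=(n\cot R)^\alpha$ and $\mu_\infty=\Psi_\infty/\cos R$, so that $\lambda=\mu_\infty\sin R$. Let $D$, $\Delta$ and $\|\cdot\|$ be the connection, Laplacian and $L^2$ norm of the round $\bbS^n$. For the radial graph,
\[
h_i^j=\cot R\,\delta_i^j-\frac{D_iD^jf+f\delta_i^j}{\sin^2R}+O(\|f\|_{C^2}^2),\qquad
\pt f=V\sqrt{1+\frac{|Df|^2}{\sin^2r}}.
\]
Moreover, $\mu-\mu_\infty=O(\|f\|_{C^2})$ and $\dot F^i(1,\dots,1)=1$. With $\beta_0=\alpha(n\cot R)^{\alpha-1}/\sin^2R$, it follows that
\begin{equation}\label{lin}
\pt f=\beta_0(\Delta f+nf)-\lambda f+(\mu-\mu_\infty)\cos R+\mathcal E,\qquad|\mathcal E|\le C\|f\|_{C^2}^2.
\end{equation}

Decompose $f=\bar f+f_1+f_2$ orthogonally in $L^2$ into its mean, its component in the first spherical harmonics, and the rest. Integrating \eqref{var} along the graphs of $\tau f$ for $0\le\tau\le1$ gives
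\[
0=W_\ell(\Omega_t)-W_\ell(B_R)=c\int_{\bbS^n}f+O(\|f\|_{C^2}^2),
\]
so $|\bar f|\le C\|f\|^2_{C^2}$. All derivatives of $f$ are bounded, and so interpolation yields $\|f\|_{C^2}^2\le C\|f\|^{3/2}$. Put $Y=\|f_1+f_2\|$. Since $f\to0$, for large $t$ we have $\|f\|\le2Y$ and
\[
|\bar f|+|\mathcal E|\le CY^{3/2}.
\]

The operator $\Delta+n$ annihilates $f_1$, and it is at most $-(n+2)$ on the higher harmonics. Multiplying \eqref{lin} by $f_1+f_2$ and integrating eliminates the spatially constant term, and gives
\[
\frac d{dt}Y^2\le\bigl(-2\lambda+CY^{1/2}\bigr)Y^2.
\]
As $Y\to0$, this first shows that $Y$ decays exponentially. Then $Y^{1/2}$ is integrable in time, and the same inequality gives $Y\le Ce^{-\lambda t}$.

We now project \eqref{lin} onto the two components:
\begin{gather*}
\|\pt f_1+\lambda f_1\|\le Ce^{-3\lambda t/2},\\
\frac12\frac d{dt}\|f_2\|^2\le-\bigl(\lambda+(n+2)\beta_0\bigr)\|f_2\|^2+Ce^{-3\lambda t/2}\|f_2\|.
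\end{gather*}
The first inequality shows that $e^{\lambda t}f_1$ converges to some $\ip b\cdot$, with error $O(e^{-\lambda t/2})$. Combining this with the second inequality and the bound for $\bar f$, we get
\[
\bigl\|f-e^{-\lambda t}\ip b\cdot\bigr\|\le Ce^{-\lambda''t}
\qquad\text{for every }\lambda''<\min\bigl\{\tfrac32\lambda,\ \lambda+(n+2)\beta_0\bigr\}.
\]
Fix such a $\lambda''>\lambda$ and any $\lambda'\in(\lambda,\lambda'')$. Interpolating with the uniform bounds for derivatives of sufficiently high order gives the estimate in $C^m$ with exponent $\lambda'$, for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Consider spheres of radius $R=r_\infty$ in $\Snp$ whose centers $q(t)$ lie at distance $s(t)$ from $\cO$. Their points are $x=\cos R\,q+\sin R\,w$, where $w\perp q$ is a unit vector, and their normal speed is $\ip w{\dot q}$. On such a sphere,
\[
\phi'=\cos R\cos s+\sin R\ip w\cO,\qquad\mu=\frac{\Psi_\infty}{\cos R\cos s},
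\]
and therefore $\mu\phi'-\Psi=\lambda\ip w\cO/\cos s$. So the spheres solve \eqref{flow}, up to reparametrization, if
\[
\dot q=\frac\lambda{\cos s}\,(\cO-\cos s\,q).
\]
This means that $q$ moves along the geodesic towards $\cO$, with
\[
\sin s(t)=e^{-\lambda t}\sin s(0).
\]
Choose $0<s(0)<\frac\pi2-R$. Then $\max f(\cdot,t)=s(t)\ge e^{-\lambda t}\sin s(0)$ for large $t$, so $b\ne0$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
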